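\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aft}{{\cdot}}
\newcommand{\Ch}{{\textstyle\bigoplus}}
\newcommand{\ft}{\sqsubseteq}
\newcommand{\jd}{\triangleleft}
\newcommand{\ug}{\triangleright}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\hd}[1]{\langle #1\rangle}
\newcommand{\Rule}[2]{\dfrac{#1}{#2}}
\newcommand{\CoRule}[2]{\genfrac{}{}{1.4pt}{0}{#1}{#2}}
\newcommand{\rn}[1]{\textnormal{\textsc{(#1)}}}

\title{Fair testing of finite-state processes:\\ a complete proof system by bounded coinduction}
\author{Claude}
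\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a sound and complete proof system, with finitely many axiom and rule schemes, for the fair (should) testing precongruence on finite-state process expressions. Free variables and unguarded recursion are allowed. Completeness theorems of this kind normally rest on the uniqueness of guarded fixed points, which is false for fair testing. We describe the preorder instead as a bounded fixed point, in the sense of inference systems with coaxioms and corules, and we reproduce the bounded coinduction principle inside the proof system. The same description settles the complexity of fair testing: it is EXPTIME-complete, even when the implementation has a single state.
\end{abstract}

\section{Introduction}\label{sect:intro}

Many concurrent systems work only because a repeated attempt eventually succeeds. A protocol that retransmits over a lossy channel has infinite unsuccessful runs, and yet we regard it as correct, since delivery never stops being possible.

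\emph{Fair testing} turns this view into a semantics. A process passes a test if success remains reachable whatever has happened so far, and an implementation refines a specification if it passes all the tests that the specification passes. The notion was introduced in 1995 by Brinksma, Rensink and Vogler~\cite{BRV95} and by Natarajan and Cleaveland~\cite{NC95}. Rensink and Vogler~\cite{RV07} showed that it yields the coarsest liveness-preserving precongruence for a full process algebra.

For finite-state processes, one expects a behavioural semantics to come with a complete proof system. Such systems exist for strong bisimilarity~\cite{Mil84}, observation congruence~\cite{Mil89}, branching congruence~\cite{vG93} and trace congruence~\cite{Rab93}. For fair testing there are sound laws and an exponential decision procedure~\cite{RV07}, but, to our knowledge, both a complete proof system and the exact complexity have remained open.

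An example shows where the difficulty lies. Consider the processes
\[
\Omega:=\mu X.a.X\qquad
P_0:=\mu X.(a.X+a.b.0)\qquad
P_1:=\mu X.(a.X+a.b.0+a.\Omega)
\]
and the test that accepts any number of $a$'s and succeeds after a $b$. The process $P_0$ passes it. The process $P_1$ fails it, because it may become $\Omega$. However, both processes solve the guarded equation $X=a.X+a.b.0$ up to fair testing, as we check in Section~\ref{sect:system}. Each single opportunity to become $\Omega$ can be postponed by one step without any test noticing, while postponing it forever removes it. So guarded equations do not have unique solutions, and the rule on which the classical completeness proofs are built is unavailable.

In other words, circular reasoning proves too much here. Inference systems with \emph{coaxioms} and \emph{corules}~\cite{ADZ17,Dag19} were designed for such situations. They accept an infinite proof tree only if each of its nodes also has a finite proof, in which some extra rules may be used. We apply this idea twice. First, we characterize fair testing by one rule and one corule. Second, we derive within an algebraic proof system a form of the associated \emph{bounded coinduction principle}, and use it to translate proof trees into algebraic derivations. This gives two results.
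\begin{itemize}
\item Milner's system for observation congruence, extended by four axioms, Park induction and an absorption rule, is sound and complete for the fair testing precongruence (Theorem~\ref{theo:main}).
\item The fair testing preorder, precongruence and congruence are EXPTIME-complete on finite-state processes (Theorem~\ref{theo:exp}).
\end{itemize}

Section~\ref{sect:system} defines fair testing and presents the proof system. Section~\ref{sect:corules} gives the characterization by corules. Soundness is proved in Section~\ref{sect:sound}, completeness in Section~\ref{sect:complete}, and the complexity bounds in Section~\ref{sect:exp}. Sections~\ref{sect:related} and~\ref{sect:conclu} discuss related work and the remaining questions.

\section{A proof system for fair testing}\label{sect:system}

\subsection{Processes and tests}

Fix a countably infinite set $A$ of visible actions. We let $a,b,c$ range over $A$, $\alpha$ over $A\cup\{\tau\}$, and $u,v,w$ over $A^*$. \emph{Expressions} and their transitions are given by
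\[
E::=0\mid X\mid \alpha.E\mid E+E\mid \mu X.E
\]
\[
\Rule{}{\alpha.E\tr{\alpha}E}\qquad
\Rule{E\tr{\alpha}E'}{E+F\tr{\alpha}E'}\qquad
\Rule{F\tr{\alpha}F'}{E+F\tr{\alpha}F'}\qquad
\Rule{E\tr{\alpha}E'}{\mu X.E\tr{\alpha}E'[\mu X.E/X]}
\]
Bound variables may be renamed, and substitution avoids capture. A \emph{process} is a closed expression. The \emph{derivatives} of $E$ are the expressions reachable from it, including $E$ itself. They are finitely many, and every state of a finite transition system is strongly bisimilar to a process~\cite{Mil84}.

We write $E\wtr{w}E'$ if some run from $E$ to $E'$ has $w$ as its sequence of visible actions. The set of all such $w$ is the set $L(E)$ of \emph{traces} of $E$. For a finite set $S$ of processes we put
\[
S\aft w:=\{q'\mid q\wtr{w}q'\text{ for some }q\in S\}\qquad
L(S):=\bigcup_{q\in S}L(q)\qquad
I(S):=L(S)\cap A
\]
and, if $S\neq\emptyset$, $\Ch S:=\sum_{q\in S}\tau.q$. Braces around singletons are often omitted.

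\begin{defi}
A \emph{test} is a state $t$ of a transition system over $A\cup\{\tau\}$ in which some states are declared \emph{successful}. A pair $(P,t)$ moves by a $\tau$-transition of one component, or by transitions of both components with the same visible label. The pair is \emph{doomed} if it cannot reach, in zero or more moves, a pair whose test component is successful. The process $P$ \emph{fails} $t$ if $(P,t)$ can reach a doomed pair.

We write $P\le Q$ if every test failed by $P$ is failed by $Q$. We write $P\ft Q$ if, in addition, $L(P)=L(Q)$ and $Q$ has a $\tau$-transition whenever $P$ has one. For expressions, $E\ft F$ means that this relation holds under every substitution of processes for the free variables.
\end{defi}

The relation $\le$ is the fair testing preorder, with the implementation on the left. The two further conditions in $\ft$ make it a precongruence for recursion and choice~\cite{RV07}. Our results cover both relations.

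Let $W(t)$ be the set of words that lead from $t$ to a successful state. Then $(P,t)$ is doomed iff $L(P)\cap W(t)=\emptyset$. Every pair reachable from a doomed pair is doomed. Let $v;t$ be the test that reads $v$ along a chain of new, successful states and then becomes $t$. The definitions give
\begin{align}
P\text{ fails }v;t&\iff\text{some element of }P\aft v\text{ fails }t,\label{eq:prefix}\\
\Ch S\text{ fails }t&\iff\text{some element of }S\text{ fails }t.\label{eq:choice}
\end{align}

\subsection{Axioms and rules}

The system has two kinds of formulas, $E\simeq F$ and $E\ft F$. The first kind is governed by Milner's system~\cite{Mil89}. It consists of the rules making $\simeq$ an equivalence compatible with prefixing, $+$ and $\mu$, together with the following.
\begin{gather*}
E+F\simeq F+E\qquad E+(F+G)\simeq(E+F)+G\qquad E+E\simeq E\qquad E+0\simeq E\\
\alpha.\tau.E\simeq\alpha.E\qquad E+\tau.E\simeq\tau.E\qquad
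\alpha.(E+\tau.F)+\alpha.F\simeq\alpha.(E+\tau.F)\\
\mu X.E\simeq E[\mu X.E/X]\qquad \mu X.(X+E)\simeq\mu X.E\qquad
\mu X.(\tau.X+E)\simeq\mu X.\tau.E\\
\mu X.(\tau.(X+E)+F)\simeq\mu X.(\tau.X+E+F)\qquad
\Rule{F\simeq E[F/X]}{F\simeq\mu X.E}\ \ X\text{ guarded in }E
\end{gather*}
Here $X$ is \emph{guarded} in $E$ if each of its free occurrences lies under a visible prefix.

Recall that $P$ and $Q$ are \emph{observation congruent} if each transition $P\tr{\alpha}P'$ is matched by some $Q\wtr{\eps}\tr{\alpha}\wtr{\eps}Q'$ with $Q'$ weakly bisimilar to $P'$, and conversely. Call a process \emph{convergent} if none of its derivatives lies on a cycle of $\tau$-transitions.

\begin{thm}[Milner~\cite{Mil89}]\label{theo:milner}
If $E\simeq F$ is derivable, then all its closed instances are pairs of observation congruent processes. If $P$ and $Q$ are observation congruent, then $P\simeq Q$ is derivable. Every process is observation congruent to one in which all recursions are guarded, hence to a convergent one.
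\end{thm}

The formulas of the second kind are governed by the following rules and axioms, where $E=F$ abbreviates the two formulas $E\ft F$ and $F\ft E$.
\[
\Rule{E\simeq F}{E\ft F}\qquad
\Rule{E\ft F\quad F\ft G}{E\ft G}\qquad
\Rule{E\ft F}{\alpha.E\ft\alpha.F}\qquad
\Rule{E\ft F}{E+G\ft F+G}\qquad
\Rule{E\ft F}{\mu X.E\ft\mu X.F}
\]
\[
\begin{array}{lrcl}
\rn{F1}& E&\ft&\tau.E\\
\rn{F2}& \tau.(\tau.E+F)&=&\tau.E+F\\
\rn{F3}& a.(\tau.E+\tau.F)&=&a.E+a.F\\
\rn{F4}\quad& \tau.E[\tau.F/Y]+\tau.E[(\tau.F+G)/Y]&=&\tau.E[(\tau.F+G)/Y]
\end{array}
\]
\[
\rn{Ind}\ \Rule{E[F/X]\ft F}{\mu X.E\ft F}\ \ X\text{ guarded in }E
\qquad\qquad
\rn{Abs}\ \Rule{E\ft F}{F\ft E+F}
\]
We write $\vdash$ for derivability. No rule leads from $\ft$ back to $\simeq$, so uniqueness of fixed points stays confined to observation congruence. For $\ft$ we keep only one half of it, Park's induction rule \rn{Ind}~\cite{Par69}. Axiom \rn{F4} says that an implementation may resolve an internal choice once and for all, even inside a loop. Since substitution avoids capture, the chosen branch $F$ cannot jump back into that loop.

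\begin{thm}\label{theo:main}
For all expressions $E$ and $F$, we have $E\ft F$ iff ${}\vdash E\ft F$. For all processes $P$ and $Q$, we have $P\le Q$ iff ${}\vdash\tau.P+\tau.Q=\tau.Q$.
\end{thm}

As an illustration, consider again the processes of Section~\ref{sect:intro}. We have $\vdash\Omega=a.\tau.\Omega$ and, by \rn{F2} and \rn{F3}, $\vdash P_1=a.(\tau.\Omega+\tau.P_1+\tau.b.0)$. Axiom \rn{F4} with $E:=a.Y$ gives $\vdash\tau.\Omega+\tau.P_1=\tau.P_1$. Prefixing by $a$ and using \rn{F3}, we get $\vdash a.\Omega+a.P_1=a.P_1$. Hence $\vdash P_1=a.P_1+a.b.0$, as announced. Rule \rn{Ind} now yields $\vdash P_0\ft P_1$, and the converse inequality is false.

\section{Corules for fair testing}\label{sect:corules}

We recall what we need from~\cite[Section~7]{Dag19}. An \emph{inference system with corules} consists of two sets of inference rules over the same judgements, called \emph{rules} and \emph{corules}. Its \emph{bound} $\Bd$ is the set of judgements with a well-founded proof tree built from rules and corules. Its interpretation $\Gen$ is the set of judgements with a possibly infinite proof tree that uses only rules and has all its nodes in $\Bd$.

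A set of judgements is \emph{bounded} if it is included in $\Bd$. It is \emph{consistent} if each of its elements is the conclusion of a rule whose premises are in the set. The set $\Gen$ has both properties, and the \emph{bounded coinduction principle} states that it contains every set that has both.

Fix processes $P$ and $Q$. Our judgements have the form $U\jd S$, where $U$ is a non-empty set of derivatives of $P$ and $S$ is a non-empty set of derivatives of $Q$. There are finitely many of them. The rule is
\[
\Rule{\{\,U'\jd S\aft a\mid a\in I(U),\ \emptyset\neq U'\subseteq U\aft a\,\}}{U\jd S}
\quad I(q)\subseteq I(U)\subseteq I(S)\text{ for some }q\in S
\]
and the corule, drawn with a thick line, has as its premises any set $D$ of judgements that meets the side condition:
\[
\CoRule{\quad D\quad}{U\jd S}\quad
\begin{array}{l}
\text{for some }q\in S\text{, every }w\in L(q)\setminus L(U)\\
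\text{has a non-empty prefix }u\text{ with }(U\aft u\jd S\aft u)\in D.
\end{array}
\]
The rule compares the actions that the two sides can refuse. The corule asks for a state $q$ of the specification that cannot leave the traces of $U$ without first passing through a situation already dealt with. Every instance of the rule is an instance of the corule: take for $u$ the first letter of $w$. Hence $\Bd$ is generated inductively by the corule alone.

For example, the rule derives $\{\Omega\}\jd\{P_0\}$ from $\{\Omega\}\jd\{P_0,b.0\}$, and the latter judgement from itself. This infinite tree is rejected. Indeed, in the corule for the second judgement, the choice $q=b.0$ is impossible, and the choice $q=P_0$ needs that same judgement as a premise, because of the trace $ab$.

\begin{thm}\label{theo:char}
The following are equivalent:
\begin{enumerate}
\item $P\le Q$;
\item $(\{p\}\jd Q\aft\eps)\in\Gen$ for all $p\in P\aft\eps$;
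\item for all $v$ and all $p\in P\aft v$, the set $Q\aft v$ is non-empty and $(\{p\}\jd Q\aft v)\in\Bd$.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$. By~\eqref{eq:prefix}, the hypothesis gives, for all $v$ and $t$:
\begin{equation}\label{eq:after}
\text{if some element of }P\aft v\text{ fails }t\text{, then so does some element of }Q\aft v.
\end{equation}
Every process fails an unsuccessful test with no transitions, so $Q\aft v\ne\emptyset$ whenever $P\aft v\neq\emptyset$. We apply bounded coinduction to the set $\mathcal S$ of all judgements $U\jd Q\aft v$ with $\emptyset\ne U\subseteq P\aft v$. Consider one of them and put $S:=Q\aft v$.

\emph{Consistency.} The inclusion of traces just observed gives $I(U)\subseteq I(S)$. Let $t$ be an unsuccessful state with an $a$-transition to a successful state for each $a\notin I(U)$, and let there be no other transitions. The elements of $U$ fail $t$. By~\eqref{eq:after}, and since $S$ is closed under $\tau$-transitions, $(q,t)$ is doomed for some $q\in S$. This means $I(q)\subseteq I(U)$. So the rule applies, and its premises belong to $\mathcal S$.

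\emph{Boundedness.} Suppose $(U\jd S)\notin\Bd$. We build a test whose states are the judgements outside $\Bd$, all unsuccessful, and one successful state $\top$ without transitions. The state $U'\jd S'$ has an $a$-transition to $\top$ if $U'\aft a=\emptyset$. It has an $a$-transition to $U'\aft a\jd S'\aft a$ if this is a judgement outside $\Bd$. Let $t$ be the state $U\jd S$.

No word of $W(t)$ is in $L(U)$, so the elements of $U$ fail $t$. Now start $t$ with an element of $S$. Every reachable pair is either successful or of the form $(q,\,U'\jd S')$ with $q\in S'$. In the latter case $(U'\jd S')\notin\Bd$, so the side condition of the corule is false for this $q$ and $D=\Bd$. Hence there is $w\in L(q)\setminus L(U')$ none of whose non-empty prefixes $u$ satisfies $(U'\aft u\jd S'\aft u)\in\Bd$. The shortest prefix of $w$ outside $L(U')$ is a trace of $q$ and leads the test to $\top$. So no element of $S$ fails $t$, which contradicts~\eqref{eq:after}.

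\smallskip
$2\Rightarrow3$. Each judgement is the conclusion of at most one instance of the rule, and $\Gen$ is consistent. By induction on $v$, it follows that $\{p\}\jd Q\aft v$ is a judgement in $\Gen$ for all $p\in P\aft v$. Finally, $\Gen\subseteq\Bd$.

\smallskip
$3\Rightarrow1$. We show, by induction on a finite proof tree for $U\jd S$, that if $L(U)\cap W(t)=\emptyset$ then some element of $S$ fails $t$. Let the last corule use $q$ and $D$. If $(q,t)$ is doomed, we are done. Otherwise take $w\in L(q)\cap W(t)$. Since $w\notin L(U)$, it has a prefix $u$ with $(U\aft u\jd S\aft u)\in D$. Choose $t'$ with $t\wtr{u}t'$. Then $L(U\aft u)\cap W(t')=\emptyset$, so by induction hypothesis some element of $S\aft u$ fails $t'$. Hence some element of $S$ fails $t$.

If $P$ fails $t$, there are $p\in P\aft v$ and $t\wtr{v}t'$ with $L(p)\cap W(t')=\emptyset$. By the claim, some element of $Q\aft v$ fails $t'$, so $Q$ fails $t$.
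\end{proof}

\section{Reasoning with recursion: soundness}\label{sect:sound}

We first record how expressions behave under substitution. Write $E\ug X$ if $X$ has a free occurrence in $E$ under no prefix at all. For a process $R$, the transitions of $E[R/X]$ are of two kinds~\cite{Mil84}: those to $E'[R/X]$ induced by transitions $E\tr{\alpha}E'$, and, if $E\ug X$, those of $R$. When a run takes a transition of the second kind, we say that it \emph{enters} $R$.

Let $E$ have at most the free variable $X$. We abbreviate $E[R/X]$ to $E[R]$, and we put $\Pi(E):=\{u\mid E\wtr{u}E'\ug X\text{ for some }E'\}$. From the description of transitions we get
\begin{equation}\label{eq:traces}
L(E[R])=L(E)\cup\Pi(E)\,L(R)\qquad\qquad L(\mu X.E)=\Pi(E)^*\,L(E).
\end{equation}

\begin{lem}\label{lem:futures}
Suppose that for all $v$ and $p\in P\aft v$ there is $q\in Q\aft v$ with $L(q)\subseteq L(p)$. Then $P\le Q$.
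\end{lem}
\begin{proof}
If $t\wtr{v}t'$ and $(p,t')$ is doomed, then $(q,t')$ is doomed and reachable from $(Q,t)$.
\end{proof}

In the next three lemmas, $E$ has at most the free variable $X$.

\begin{lem}\label{lem:mono}
If $P\ft Q$, then $E[P]\ft E[Q]$.
\end{lem}
\begin{proof}
The conditions on traces and on $\tau$-transitions follow from the remarks above. Consider a run from $(E[P],t)$ to a doomed pair. If it does not enter $P$, it ends in some $(E'[P],t')$. The pair $(E'[Q],t')$ is then reachable from $(E[Q],t)$, and it is doomed by~\eqref{eq:traces}.

Otherwise the run enters $P$ from a pair $(E'[P],t')$ with $E'\ug X$. It suffices to find a run from $(Q,t')$ to a doomed pair in which $Q$ moves at least once, since $(E'[Q],t')$ can then reach the same pair. There are two cases.
\begin{itemize}
\item The entering transition is labelled $\tau$. Then $P$ fails $t'$, hence so does $Q$. Moreover $Q$ has a $\tau$-transition, which we append to the run if $Q$ has not moved.
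\item It is labelled $a$ and synchronizes with $t'\tr{a}t''$. Then $P$ fails $a;t''$, hence so does $Q$. By~\eqref{eq:prefix}, some element of $Q\aft a$ fails $t''$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:park}
Let $M:=\mu X.E$. If $L(R)=L(M)$ and $E[R]\ft R$, then $M\ft R$.
\end{lem}
\begin{proof}
If $M$ has a $\tau$-transition, then so do $E$, $E[R]$ and $R$. Put $R_0:=R$ and $R_{n+1}:=E[R_n]$. By Lemma~\ref{lem:mono}, $R_n\ft R$ for all $n$, and in particular $L(R_n)=L(M)$.

Consider a run of $M$ of length $k\geq1$, and let $n\ge k$. We claim that the run ends in some $E'[M]$ such that $R_n$ has a run with the same labels ending in $E'[R_m]$, for some $m\geq n-k$. The first transition comes from a transition of $E$, which $R_n=E[R_{n-1}]$ can imitate. A later transition from $E'[M]$ comes either from a transition of $E'$, which leaves $m$ unchanged, or, when $E'\ug X$, from a transition of $E$, which decreases $m$ by one. This proves the claim.

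By~\eqref{eq:traces}, the two runs end in processes with the same traces. This is also true of runs of length $0$. So if $M$ fails $t$, then some $R_n$ fails $t$, and hence $R$ fails $t$.
\end{proof}

\begin{lem}\label{lem:commit}
For all processes $K$ and $G$, we have $E[\tau.K]\le E[\tau.K+G]$.
\end{lem}
\begin{proof}
Consider a run from $(E[\tau.K],t)$ to a doomed pair. If it enters $\tau.K$, the same pair is reachable from $(E[\tau.K+G],t)$. Otherwise it ends in $(E'[\tau.K],t')$, where $(E',t')$ is reachable from $(E,t)$, variables being treated as having no transitions.

Suppose $(E',t')$ can reach some $(E'',t'')$ with $E''\ug X$. Then $(K,t'')$ is reachable from a doomed pair, so it is doomed, and it is also reachable from $(E[\tau.K+G],t)$. If there is no such $(E'',t'')$, then no run from $(E'[\tau.K+G],t')$ enters $\tau.K+G$. This pair therefore reaches the same test states as $(E'[\tau.K],t')$, and so it is doomed.
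\end{proof}

\begin{thm}[Soundness]\label{theo:sound}
If ${}\vdash E\ft F$, then $E\ft F$.
\end{thm}
\begin{proof}
We check each axiom and rule after substituting processes for the free variables of its conclusion.

For \rn{F1}--\rn{F4}, \rn{Abs} and the passage from $\simeq$ to $\ft$, the conditions on traces and on $\tau$-transitions are immediate. Lemma~\ref{lem:futures} gives the relation $\le$ for weakly bisimilar processes. This covers $\simeq$, \rn{F1} and \rn{F2}. It also covers \rn{F3}, where the state $\tau.E+\tau.F$ is matched by $E$, and \rn{Abs}, where the premise gives $L(E+F)=L(F)$. Axiom \rn{F4} follows from Lemma~\ref{lem:commit} and~\eqref{eq:choice}. Transitivity is clear, and the rules for prefixing and choice follow from Lemma~\ref{lem:mono}.

For \rn{Ind}, the premise and~\eqref{eq:traces} give $L(F)=L(E)\cup\Pi(E)L(F)$. Guardedness gives $\eps\notin\Pi(E)$, so the only solution of this equation is $\Pi(E)^*L(E)=L(\mu X.E)$. Thus Lemma~\ref{lem:park} applies.

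Finally, assume $E[R]\ft F[R]$ for all processes $R$, and put $M:=\mu X.E$ and $N:=\mu X.F$. Then $E[N]\ft F[N]\ft N$. Hence $L(N)=L(E)\cup\Pi(E)L(N)$, and so $L(M)\subseteq L(N)$. Symmetrically, $L(F[M])=L(E[M])=L(M)$ gives $L(N)\subseteq L(M)$. Lemma~\ref{lem:park} yields $M\ft N$.
\end{proof}

The example in Section~\ref{sect:system} used \rn{F4} only in a recursion-free context. A quantitative reading of the proofs above shows that such instances are not enough.

\begin{prop}\label{prop:needed}
The system becomes incomplete if \rn{F4} is restricted to expressions $E$ in which $Y$ does not occur in the scope of a $\mu$.
\end{prop}
\begin{proof}
Say that $P$ fails $t$ \emph{within $m$} if $(P,t)$ reaches a doomed pair after at most $m$ visible actions. Let $P\ft_b Q$ mean that $P\ft Q$ and that for every $m$ there is $m'$ such that every test failed by $P$ within $m$ is failed by $Q$ within $m'$. This relation is transitive, and the four lemmas provide the following bounds.
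\begin{itemize}
\item In Lemma~\ref{lem:futures} we can take $m'=m$.
\item In Lemma~\ref{lem:mono}, if $m'$ is the bound for $P\ft_b Q$, then $m+m'$ is a bound for the conclusion.
\item In Lemma~\ref{lem:park}, let $M$ have $s$ derivatives. After deleting $\tau$-cycles, a run of $M$ with at most $m$ visible actions has length at most $n:=(m+1)s$. So the bound for $R_n\ft_b R$ will do.
\item In Lemma~\ref{lem:commit}, if the variable is not in the scope of a $\mu$, the run to $E''$ is no longer than the size $|E|$ of $E$. So $m'=m+|E|$ will do.
\end{itemize}
The proof of Theorem~\ref{theo:sound} therefore shows that the restricted system is sound for $\ft_b$.

Now let $E:=\mu X.(a.X+b.Y)$, $P:=E[\tau.0/Y]$ and $Q:=E[(\tau.0+c.0)/Y]$. Then $\tau.P+\tau.Q\ft\tau.Q$ by \rn{F4}. Let $t_n$ read $a^nbc$ and be successful only at the end. The left-hand side fails $t_n$ within $0$, while $\tau.Q$ does not fail it within $n$. So $\ft_b$ does not hold.
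\end{proof}

\section{From proof trees to derivations: completeness}\label{sect:complete}

For processes $P$ and $Q$, we write
\[
P\preceq Q\quad\text{for}\quad{}\vdash\tau.P+\tau.Q=\tau.Q.
\]
The main task is to show that $P\le Q$ implies $P\preceq Q$. By Theorem~\ref{theo:milner}, observation congruent processes are provably equal, and we use this fact freely.

\subsection{Derived laws}

\begin{lem}\label{lem:laws}
Let $S$ be a finite non-empty set of processes.
\begin{enumerate}
\item If $P$ has a $\tau$-transition, then $\vdash\tau.P=P$. In particular, $\vdash\tau.\Ch S=\Ch S$.
\item $\vdash a.\Ch S=\sum_{q\in S}a.q$.
\item The relation $\preceq$ is a preorder, and $\vdash P\ft Q$ implies $P\preceq Q$.
\item If $q\in S\aft\eps$, then $q\preceq\Ch S$.
\item If $S\aft a\neq\emptyset$ and $K\preceq\Ch(S\aft a)$, then $\vdash\Ch S=\Ch S+a.K$.
\item If the free variables of $E$ are among $Y_1,\dots,Y_k$, and all $K_i$ and $G_i$ are processes, then $E[\tau.K_i/Y_i]_{i\le k}\preceq E[(\tau.K_i+G_i)/Y_i]_{i\le k}$.
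\end{enumerate}
\end{lem}
\begin{proof}
(1) If $P\tr{\tau}P'$, then $P\simeq\tau.P'+P$, and \rn{F2} applies.

(2) For a singleton this is one of Milner's axioms. For the induction step, (1) and \rn{F3} give $\vdash a.(\Ch S+\tau.q)=a.(\tau.\Ch S+\tau.q)=a.\Ch S+a.q$.

(3) The first part follows from the laws of $+$. From $\vdash\tau.P\ft\tau.Q$ we get $\vdash\tau.P+\tau.Q\ft\tau.Q$, and \rn{Abs} gives the converse.

(4) The processes $\tau.q+\tau.\Ch S$ and $\tau.\Ch S$ are observation congruent.

(5) Put $Z:=\Ch(S\aft a)$. We have $\Ch S\simeq\Ch S+\sum_{q\in S\aft a}a.q$, so $\vdash\Ch S=\Ch S+a.Z$ by (2). Moreover $\vdash a.Z=a.\tau.Z=a.(\tau.K+\tau.Z)=a.K+a.Z$.

(6) Apply \rn{F4} to one variable at a time, and use transitivity.
\end{proof}

Next we extend \rn{Ind} to systems of equations. By a \emph{graph} we mean a finite set of nodes with edges $n\tr{\alpha}n'$ and no cycle of $\tau$-edges. A sum $\sum\alpha.R_{n'}$ associated with a node $n$ always ranges over the edges $n\tr{\alpha}n'$.

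\begin{lem}\label{lem:systems}
For each graph there are expressions $M_n$, with free variables among $Y_m$ (one for each node $m$), with the following properties. For a family $G=(G_m)$ of processes, let $n[G]$ be the result of substituting $G_m$ for $Y_m$ in $M_n$, for all $m$. Then:
\begin{enumerate}
\item $n[G]$ is strongly bisimilar to $\sum\alpha.n'[G]+G_n$;
\item if processes $R_n$ satisfy $\vdash\sum\alpha.R_{n'}+G_n\ft R_n$ for all $n$, then $\vdash n[G]\ft R_n$ for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Beki\'c's elimination of variables~\cite{Bek84}. Consider, more generally, a system of equations $X_i=E_i$ ($i\le k$), possibly with further variables as parameters, such that the relation ``$X_j$ is not guarded in $E_i$'' has no cycle. The system $X_n=\sum\alpha.X_{n'}+Y_n$ is of this kind. By induction on $k$ we construct expressions $M_i$ such that, for all closed values of the parameters, $M_i$ is strongly bisimilar to $E_i[\vec M/\vec X]$, and $\vdash E_i[\vec R/\vec X]\ft R_i$ for all $i$ implies $\vdash M_i\ft R_i$ for all $i$.

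The case $k=0$ is trivial. Otherwise put $N:=\mu X_k.E_k$ and $E_i':=E_i[N/X_k]$ for $i<k$. If $X_j$ is not guarded in $E'_i$, then the old relation has a path from $i$ to $j$, so the smaller system is again acyclic. Let $M_1,\dots,M_{k-1}$ be its solution, and put $M_k:=N[M_i/X_i]_{i<k}$. The first property follows by unfolding $N$ once.

For the second, $X_k$ is guarded in $E_k$, so \rn{Ind} gives $\vdash N[R_i/X_i]_{i<k}\ft R_k$. By the compatibility rules, $\vdash E'_j[R_i/X_i]_{i<k}\ft E_j[\vec R/\vec X]\ft R_j$ for $j<k$. The induction hypothesis gives $\vdash M_j\ft R_j$ for $j<k$, and then $\vdash M_k\ft N[R_i/X_i]_{i<k}\ft R_k$.
\end{proof}

By property (1), the traces of $n[G]$ are the words $uw$ such that $u$ is read along a path from $n$ to some node $m$ and $w\in L(G_m)$. We write $n[0]$ when all $G_m$ are $0$. This process is strongly bisimilar to the node $n$ itself.

\begin{lem}\label{lem:trace}
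If $R$ and $G$ are processes with $L(G)\subseteq L(R)$, then $\vdash R\ft R+G$.
\end{lem}
\begin{proof}
We may assume that $R$ and $G$ are convergent. For a finite non-empty set $S$ of convergent processes, put $\hd{S}:=\sum_{a\in I(S)}\sum_{q\in S\aft a}a.q$.

We first show $\vdash\hd{q}\ft q$, by induction on the length of the longest $\tau$-run of $q$. The process $q$ is observation congruent to the sum of all $\tau.q'$ with $q\tr{\tau}q'$ and all $a.q''$ with $q\tr{a}\wtr{\eps}q''$. The summands of $\hd q$ are those of the processes $\hd{q'}$ together with these $a.q''$. The induction hypothesis and \rn{F1} give $\vdash\hd{q'}\ft\tau.q'$, which proves the claim. Summing over $S$ and using \rn{F1} again, we obtain $\vdash\hd S\ft\Ch S$.

Now take the graph whose nodes are the non-empty sets $R\aft v$, with edges $S\tr{a}S\aft a$ for $a\in I(S)$. Put $\det(R):=(R\aft\eps)[0]$. By Lemma~\ref{lem:laws}(2),
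\[
\vdash\sum_{a\in I(S)}a.\hd{S\aft a}\ \ft\sum_{a\in I(S)}a.\Ch(S\aft a)\ =\ \hd S.
\]
So Lemma~\ref{lem:systems}(2) gives $\vdash\det(R)\ft\hd{R}\ft R$. In the same way, $\vdash\det(R+G)\ft R+G$. The two graphs are deterministic and $\tau$-free, and their roots have the same traces. Hence $\det(R)$ and $\det(R+G)$ are strongly bisimilar. Using \rn{Abs}, we conclude $\vdash R\ft\det(R)+R\ft(R+G)+R=R+G$.
\end{proof}

\subsection{Bounded coinduction as a derived rule}

Suppose that we wish to prove $n[G]\preceq Z_n$ for all nodes $n$ of a graph. The natural coinductive hypothesis is that each $Z_n$ can absorb one step of the graph. This hypothesis is too weak: it holds for the one-node graph of $\Omega$ with $Z_n:=P_0$. The next proposition adds a bound. Each node must come with a process $K_n$ that is \emph{already known} to refine $Z_n$ and has no more traces than the node.

\begin{prop}\label{prop:bci}
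Consider a graph and families of processes $G_n$, $Z_n$, $K_n$ such that, for every node $n$:
\begin{description}
\item[Consistency] $\vdash\tau.Z_n=\tau.Z_n+\sum\alpha.Z_{n'}+G_n$;
\item[Boundedness] $K_n\preceq Z_n$ and $L(K_n)\subseteq L(n[G])$.
\end{description}
Then $n[G]\preceq Z_n$ for every node $n$.
\end{prop}
\begin{proof}
Put $G'_n:=G_n+\tau.K_n$ and $G''_n:=G_n+(\tau.K_n+\tau.Z_n)$. We show
\[
\vdash n[G]\ft n[G'],\qquad n[G']\preceq n[G''],\qquad \vdash n[G'']\ft\tau.Z_n.
\]
The result then follows from Lemma~\ref{lem:laws}(3) and $\tau.\tau.Z_n\simeq\tau.Z_n$.

For the first statement, let $R:=\sum\alpha.n'[G']+G_n$. We have $L(\tau.K_n)\subseteq L(n[G])\subseteq L(R)$. So Lemma~\ref{lem:trace} gives $\vdash R\ft R+\tau.K_n=n[G']$, and Lemma~\ref{lem:systems}(2) applies with $R_n:=n[G']$.

The second statement is an instance of Lemma~\ref{lem:laws}(6).

For the third, $K_n\preceq Z_n$ and consistency give
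\[
\vdash\sum\alpha.\tau.Z_{n'}+G''_n\ =\ \sum\alpha.Z_{n'}+G_n+\tau.Z_n\ =\ \tau.Z_n,
\]
so Lemma~\ref{lem:systems}(2) applies with $R_n:=\tau.Z_n$.
\end{proof}

The processes $K_n$ will be extracted from the finite proof trees of Section~\ref{sect:corules}. Each use of the corule becomes one use of Proposition~\ref{prop:bci}.

\begin{lem}\label{lem:witness}
Let $Q$ be convergent. If $(U\jd S)\in\Bd$, then there is a process $K$ with $L(K)\subseteq L(U)$ and $K\preceq\Ch S$.
\end{lem}
\begin{proof}
We use induction on a finite proof tree. Let its last corule use $q\in S$ and $D$. For each $j\in D$, let $K^j$ be the process given by the induction hypothesis. The idea is to follow $q$ until a judgement $j\in D$ is met, and to continue as $K^j$ from there.

We generate a graph from the root $n_0:=(q,U,S)$. At a node $n=(q',U',S')$, each transition of $q'$ is treated as follows.
\begin{itemize}
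\item A transition $q'\tr{\tau}q''$ gives a $\tau$-edge to $(q'',U',S')$.
\item A transition $q'\tr{a}q''$ for which $j:=(U'\aft a\jd S'\aft a)$ belongs to $D$ gives no edge. We call $(a,q'',j)$ an \emph{exit} of $n$.
\item Any other transition $q'\tr{a}q''$ gives an $a$-edge to $(q'',U'\aft a,S'\aft a)$.
\end{itemize}
There are finitely many nodes, and there is no $\tau$-cycle because $Q$ is convergent. Every node satisfies $q'\in S'\aft\eps$. Summing over the exits of $n$, we define
\[
G_n:=\sum a.\tau.K^j\qquad\qquad H_n:=\sum a.(\tau.K^j+\tau.q'')\qquad\qquad K:=n_0[G].
\]

We check the traces first. A word $u$ read along a path from $n_0$ is a trace of $q$, and none of its non-empty prefixes leads into $D$. By the side condition of the corule, $u\in L(U)$. Every other trace of $K$ has the form $uaw$ with $j=(U\aft ua\jd S\aft ua)\in D$ and $w\in L(K^j)\subseteq L(U\aft ua)$. So $L(K)\subseteq L(U)$.

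By Lemma~\ref{lem:laws}(6), $K\preceq n_0[H]$. It remains to prove $n_0[H]\preceq\Ch S$. We apply Proposition~\ref{prop:bci} to the family $H$, with $Z_n:=\Ch S'$ and $K_n:=q'$ for $n=(q',U',S')$.

\emph{Consistency.} By Lemma~\ref{lem:laws}(1,5), the process $\Ch S'$ absorbs the summands $\tau.\Ch S'$ and $a.\Ch(S'\aft a)$ that come from edges. By \rn{F3}, a summand of $H_n$ equals $a.K^j+a.q''$. We have $K^j\preceq\Ch(S'\aft a)$ by induction hypothesis, and $q''\preceq\Ch(S'\aft a)$ by Lemma~\ref{lem:laws}(4). So Lemma~\ref{lem:laws}(5) absorbs this summand too.

\emph{Boundedness.} Lemma~\ref{lem:laws}(4) gives $q'\preceq\Ch S'$. The process $n[H]$ can follow any run of $q'$ along the graph until the run takes an exit $(a,q'',j)$, and it can then become $q''$. Hence $L(q')\subseteq L(n[H])$.
\end{proof}

\begin{prop}\label{prop:preorder}
If $P\le Q$, then $P\preceq Q$.
\end{prop}
\begin{proof}
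We may assume that $P$ and $Q$ are convergent. Take as nodes the pairs $n=(p,S)$ such that $p\in P\aft v$ and $S=Q\aft v$ for some $v$. Each transition $p\tr{\tau}p'$ gives a $\tau$-edge to $(p',S)$, and each transition $p\tr{a}p'$ gives an $a$-edge to $(p',S\aft a)$. This is a graph, and $n[0]$ is strongly bisimilar to $p$.

By Theorem~\ref{theo:char}, $S\neq\emptyset$ and $(\{p\}\jd S)\in\Bd$ at every node. Put $Z_n:=\Ch S$. Lemma~\ref{lem:witness} supplies $K_n\preceq Z_n$ with $L(K_n)\subseteq L(p)$, which is boundedness. Consistency follows from Lemma~\ref{lem:laws}(1,5). Proposition~\ref{prop:bci}, at the node $(P,Q\aft\eps)$, gives $P\preceq\Ch(Q\aft\eps)$. Finally, $\tau.\Ch(Q\aft\eps)\simeq\tau.Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

The statement about $\le$ follows from Proposition~\ref{prop:preorder} in one direction, and from Theorem~\ref{theo:sound} and~\eqref{eq:choice} in the other. It remains to derive every valid formula $E\ft F$.

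\paragraph{Processes.}
Let $P\ft Q$. Suppose first that $Q$ has a $\tau$-transition. Then
\[
\vdash P\ \ft\ \tau.P\ \ft\ \tau.P+\tau.Q\ =\ \tau.Q\ =\ Q
\]
by \rn{F1}, Lemma~\ref{lem:trace}, Proposition~\ref{prop:preorder} and Lemma~\ref{lem:laws}(1), in this order.

Otherwise neither process has a $\tau$-transition. Then $P\simeq\sum_{a\in I(P)}\sum_{p\in P\aft a}a.p$, so $\vdash P=\sum_{a\in I(P)}a.\Ch(P\aft a)$, and likewise for $Q$. Equality of traces gives $I(P)=I(Q)$ and $L(P\aft a)=L(Q\aft a)$. By~\eqref{eq:prefix} and~\eqref{eq:choice}, we have $\Ch(P\aft a)\le\Ch(Q\aft a)$ for $a\in I(P)$. The first case therefore gives $\vdash\Ch(P\aft a)\ft\Ch(Q\aft a)$, and $\vdash P\ft Q$ follows.

\paragraph{Open expressions.}
We use Groote's technique of inverted substitutions~\cite{Gro90}. Let $E\ft F$, with free variables $X_1,\dots,X_k$. Choose distinct actions $c_1,\dots,c_k$ that occur in neither expression, and substitute $c_i.0$ for $X_i$. The resulting closed formula has a derivation. After renaming, we may assume that no $X_i$ occurs in that derivation.

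Let $h$ replace every outermost subexpression of the form $c_i.G$ by $X_i$. The map $h$ commutes with $+$, with prefixes other than the $c_i$, and with recursion on and substitution for the variables of the derivation. It also preserves the guardedness of these variables. So it sends each axiom or rule instance in the derivation to an instance of the same axiom or rule, except when the prefix $\alpha$ or $a$ displayed in the scheme is some $c_i$. In the exceptional cases, each side of the conclusion becomes $X_i$ or $X_i+X_i$, and the conclusion is derivable outright. Applying $h$ throughout, we obtain $\vdash E\ft F$.\qed

\section{Computing the bound: complexity}\label{sect:exp}

The corule combines an existential choice of $q$ with a universal choice of $w$. Its finite proof trees can therefore describe alternating computations, and this determines the complexity of fair testing.

\begin{thm}\label{theo:exp}
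The relations $\le$, $\ft$ and ${\ft}\cap{\sqsupseteq}$ are EXPTIME-complete on processes, whether these are given as expressions or as finite transition systems. The problem $P\le Q$ is EXPTIME-hard already when $P$ has one state.
\end{thm}

By Theorem~\ref{theo:main} and~\eqref{eq:choice}, $P\le Q$ holds iff $\tau.P+\tau.Q\ft\tau.Q$, and in that case the converse inequality holds as well. Equality of traces is decidable in exponential time. So it suffices to treat $\le$.

\subsubsection*{Upper bound}
This bound is due to Rensink and Vogler~\cite{RV07}, and it also follows from Theorem~\ref{theo:char}(3). There are exponentially many judgements. The side condition of the corule is monotone in $D$, and it can be checked by a search in the graph of triples $(q',U',S')$. Hence $\Bd$ can be computed by iteration in exponential time, and so can the set of pairs $(p,Q\aft v)$ with $p\in P\aft v$.

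\subsubsection*{Lower bound}
By~\cite{CKS81} and padding, there is a fixed alternating Turing machine that never leaves the $n$ cells of its input and accepts an EXPTIME-complete language. Acceptance is defined inductively: a configuration is accepting if it is existential and has an accepting successor, or if it is universal and all its successors are accepting.

A cell holds a value $\gamma$, which is a tape symbol or, under the head, a pair of a state and a tape symbol. Let $C_0$ be the initial configuration, with values $\gamma_1,\dots,\gamma_n$. A \emph{move} $m$ consists of a position $i$ and an instruction $(s,g,s',g',d)$ with $d=\pm1$ and $1\le i,\,i+d\le n$. It is \emph{enabled} by the value $(s,g)$ at position $i$. We define its effect $m(j,\gamma)$ on an arbitrary value $\gamma$ at position $j$: it is $g'$ if $j=i$; it is $(s',g'')$ if $j=i+d$ and $g''$ is the tape symbol in $\gamma$; and it is $\gamma$ otherwise.

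The actions are the moves, a restart action $r$ and an exit action $e$. Let $\Sigma$ consist of the moves and $r$. We define a transition system by the equations
\begin{align*}
P&:=\sum_{a\in\Sigma}a.P\qquad\qquad Q:=\sum_{j=1}^n\tau.c(j,\gamma_j)\\
c(j,\gamma)&:=\sum_m m.c(j,m(j,\gamma))\ +\ r.Q\ +\ e.0\ +\ \tau.r.e.0\ +\sum_{o\in O(j,\gamma)}\tau.o
\end{align*}
We call the states $c(j,\gamma)$ \emph{cells}, and the elements of $O(j,\gamma)$ \emph{obligations}. The set $O(j,\gamma)$ is empty if $\gamma$ is a tape symbol. If $\gamma$ has an existential state, the set contains $m.e.0$ for each move $m$ enabled by $\gamma$ at $j$. If $\gamma$ has a universal state, its only element is the sum of all these processes $m.e.0$.

The system has polynomial size, and it can also be written as an expression of polynomial size. To do so, bind $Q$ by an outer $\mu$ and unfold the equations for each position $j$ until a value repeats. The depth of this unfolding is bounded by the number of values, which is a constant.

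Call a set $S$ \emph{good} if $(\{P\}\jd S)\in\Bd$. For $v\in\Sigma^*$, the set $Q\aft v$ contains a cell. So, by Theorem~\ref{theo:char}, $P\le Q$ iff all these sets are good. For a configuration $C$, let $S_C$ be the closure under $\tau$-transitions of the set of its $n$ cells.

\begin{lem}\label{lem:acc}
If $C_0$ is accepting, then $P\le Q$.
\end{lem}
\begin{proof}
We show by induction on acceptance that, if $C$ is accepting, then every $S\supseteq S_C$ is good. The cell under the head has an obligation $q\in S$ all of whose moves $m$ lead to configurations $C'$ covered by the induction hypothesis. The traces of $q$ outside $L(P)=\Sigma^*$ are the words $me$ for these moves, and each $S\aft m\supseteq S_{C'}$ is good. So the corule applies.

Now let $S:=Q\aft v$ with $v\in\Sigma^*$. This set contains a cell, hence also $q:=r.e.0$, and $S\aft r\supseteq S_{C_0}$ is good. The only trace of $q$ outside $\Sigma^*$ is $re$, so $S$ is good.
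\end{proof}

\begin{lem}\label{lem:rej}
If $P\le Q$, then $C_0$ is accepting.
\end{lem}
\begin{proof}
Say that $S$ \emph{represents} $C$ if it consists of $S_C$, possibly $e.0$, and, when $C=C_0$, possibly $Q$. In this case $S\aft r$ represents $C_0$. Moreover, if an enabled move $m$ leads from $C$ to $C'$, then $S\aft m$ represents $C'$.

We show by induction on finite proof trees that, if a good set $S$ represents $C$, then $C$ or $C_0$ is accepting. Let the last corule use $q$ and $D$. The word $e$ is not a trace of $q$, since $P\aft e=\emptyset$ and so $e$ cannot lead into $D$. Hence $q$ is neither a cell, nor $Q$, nor $e.0$. Two cases remain.
\begin{itemize}
\item If $q=r.e.0$, then $(\{P\}\jd S\aft r)\in D$, and $C_0$ is accepting by induction hypothesis.
\item If $q$ is an obligation of the cell under the head, then $(\{P\}\jd S\aft m)\in D$ for each move $m$ of $q$. By induction hypothesis, either $C_0$ is accepting or all these moves lead to accepting configurations. In the latter case $C$ is accepting.
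\end{itemize}
Since $Q\aft\eps$ is good and represents $C_0$, the lemma follows.
\end{proof}

Lemmas~\ref{lem:acc} and~\ref{lem:rej} complete the proof of Theorem~\ref{theo:exp}.

\section{Related work}\label{sect:related}

Testing preorders originate with De Nicola and Hennessy~\cite{DH84}, and their fair variant with~\cite{BRV95,NC95}. The closest earlier work is that of Rensink and Vogler~\cite{RV07}. They characterize the preorder by refusals of sets of words, prove the precongruence results, and give sound laws and a decision procedure based on subset constructions. We have reproved the compatibility of $\ft$ with the operators only to keep the paper self-contained. Theorem~\ref{theo:char} can be read as an inductive counterpart of their decision criterion. What matters for us is that it provides finite proof trees, on which both Lemma~\ref{lem:witness} and Lemma~\ref{lem:rej} proceed by induction.

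The failure of unique fixed points is known. Van Glabbeek and Voorhoeve~\cite{vGV06} show that asking for them leads to the finer semantics of \emph{impossible futures}, whose defining condition is essentially the hypothesis of Lemma~\ref{lem:futures}. That preorder has been axiomatized for recursion-free processes~\cite{VM01,CFG15}, and \rn{F1}--\rn{F3} are variants of the laws used there. The instances of \rn{F4} without recursion are familiar from failures semantics. By Proposition~\ref{prop:needed}, it is the instances under recursion that make the difference.

Coaxioms, corules and bounded coinduction are due to Ancona, Dagnino and Zucca~\cite{ADZ17,Dag19}. Ciccone and Padovani~\cite{CP21} used corules to characterize fair subtyping of session types, building on Padovani's notion of convergence~\cite{Pad13}. Our corule is modelled on theirs. Session types are deterministic, so their setting needs neither sets of states nor the choice of $q$, which is the source of alternation in Section~\ref{sect:exp}. Their corule, like ours, quantifies over traces. Proposition~\ref{prop:bci} and Lemma~\ref{lem:witness} eliminate this semantic condition in favour of finite derivations from syntactic schemes.

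Trace and failures equivalence are PSPACE-complete on finite-state processes~\cite{KS90}. We know of no earlier lower bound for fair testing beyond PSPACE-hardness. Theorem~\ref{theo:exp} shows that fair testing is strictly harder than these equivalences, unless PSPACE equals EXPTIME.

\section{Conclusions}\label{sect:conclu}

We have given a complete proof system for fair testing of finite-state processes, and we have shown that the relation is EXPTIME-complete. Both results come from viewing the preorder as a bounded fixed point. In the proof system, the coinductive part of a proof tree becomes the consistency condition of Proposition~\ref{prop:bci}, and the finite proofs attached to its nodes become the processes required by the boundedness condition. In the lower bound, the same finite proofs encode accepting computations of an alternating machine.

\subsubsection*{Further work}
Our system keeps observation congruence as a separate kind of formula. We do not know whether Milner's uniqueness rule can be dropped, leaving \rn{Ind} as the only induction principle. Completeness for processes uses no fresh actions, but completeness for open expressions does, and we leave open the case of open expressions over a finite alphabet.

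\end{document}
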